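# The exact axisymmetrization rate of the three-dimensional Oseen vortex, for perturbations of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zhang and Zhang proved that small perturbations of an Oseen vortex of large circulation $\alpha$ in $\mathbb R^2\times\mathbb T$ become axisymmetric at a rate $t^{-\kappa|\alpha|^{1/2}}$, for some $\kappa>0$. We remove the smallness assumption and determine the exponent. For every $\alpha$, every suitable Leray solution with centred, Gaussian-localized initial vorticity becomes smooth and converges to the vortex, and we identify the optimal rate. For large $|\alpha|$ the non-axisymmetric part is $O(t^{-\Sigma(\alpha)})$, where
$$\Sigma(\alpha)=\tfrac12\operatorname{Re}\sqrt{1+\tfrac{i\alpha}{2\pi}}+O\big(e^{-c\sqrt{|\alpha|}}\big).$$
We also find the asymptotic profile and show that this rate is attained by nonlinear solutions.

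## 1. Introduction

### 1.1 Setting

Consider the Navier–Stokes equations
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0,$$
for $(x,z)\in\mathbb D=\mathbb R^2\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ has total measure one. Put $\xi=x/\sqrt t$ and
$$G(\xi)=\frac{e^{-|\xi|^2/4}}{4\pi},\qquad v^G(\xi)=\frac{\xi^\perp}{2\pi|\xi|^2}\big(1-e^{-|\xi|^2/4}\big).$$
The Oseen vortex is $U=\alpha t^{-1/2}(v^G(\xi),0)$. We write
$$u=U+v,\qquad \omega=\operatorname{curl}u=t^{-1}\big(\alpha G(\xi)e_z+\Omega(t,\xi,z)\big).$$
The non-axisymmetric part $\Omega_{\ne}$ is $\Omega$ minus its average over rotations about the axis.

Let $Y=L^2(\mathbb R^2,e^{|\xi|^2/4}d\xi)$ and $\mathbb Y=L^2(\mathbb T;Y)^3$. Data at a time $t_1\ge1$ are *admissible* if
$$\Omega(t_1)\in\mathbb Y,\qquad \operatorname{div}\omega(t_1)=0,\qquad \int_{\mathbb D}\Omega^z(t_1)=0,\qquad\int_{\mathbb D}\xi\,\Omega^z(t_1)=0 .$$
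The Biot–Savart law then gives $v(t_1)\in H^1(\mathbb D)$. Every divergence-free vorticity with nonzero circulation and $e^{\varepsilon|x|^2}\omega\in L^2$ for some $\varepsilon>0$ is admissible, for a suitable choice of $\alpha$, of the axis and of $t_1$.

Let $V_f=\nabla^\perp\Delta^{-1}f$ be the planar Biot–Savart field of $f$, and set
$$L=\Delta+\tfrac12\xi\cdot\nabla+1,\qquad \Lambda f=v^G\cdot\nabla f+V_f\cdot\nabla G,$$
$$A=-L+\alpha\Lambda,\qquad B=-L+\alpha v^G\cdot\nabla .$$
Let $A_k,B_k$ be the restrictions of $A,B$ to the angular mode $e^{ik\theta}$ in $Y$. For $k=\pm1$, we further restrict $A_k$ to functions with zero first moments. Define
$$\Sigma(\alpha)=\min_{k\neq0}\min\operatorname{Re}\sigma(A_k),\qquad \Sigma'(\alpha)=\min_{k\ne0}\min\operatorname{Re}\sigma(B_k),\qquad \Gamma=\min\big(\Sigma,\Sigma'+\tfrac12\big).$$

### 1.2 Previous results

To my knowledge, the best previous results are those of Li, Zhang and Zhang [LZZ].

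* **Stability** [LZZ, Theorem 1.1]. Let $\|f\|_{B_z(Y)}=\sum_j\|f_j\|_Y$, where the $f_j$ are the Fourier coefficients in $z$. Suppose that $\alpha$ is large and that the data at $t=1$ are admissible, with $B_z(Y)$ norm $\delta\le\varepsilon(\alpha)$. Then, for an unspecified $\kappa>0$,
$$\|e^{(\sqrt t-1)|D_z|}\Omega_{\ne}\|_{B_z(Y)}\le C_\alpha\delta\, t^{-\kappa|\alpha|^{1/2}} .$$
The axisymmetric part is $O(t^{-1/2}\log t)$ in the same norm. Optimality of the order $|\alpha|^{1/2}$ is proved at the linear level.
* **Spectral bound** [LZZ, Theorem 1.4]. For large $|\alpha|$, $C_1|\alpha|^{1/2}\le\Sigma(\alpha)\le C_2|\alpha|^{1/2}$. The lower bound is due to Li, Wei and Zhang [LWZ]. The order had been observed numerically in [PP].

Small three-dimensional perturbations at any circulation were treated in [BGH], without axisymmetrization rates. For large perturbations, convergence to the vortex was known for planar flows [GW], for helical flows [V], and in a sufficiently rapidly rotating frame [GR]. Gallay [G] proved planar axisymmetrization with an exponent of order $|\alpha|^{1/3}/\log|\alpha|$ and constants independent of $\alpha$.

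### 1.3 New results

**Theorem 1 (spectrum).** Let $k\ge1$, and let $H$ be $A_k$ or $B_k$.

1. There is an absolute constant $C$ such that $\operatorname{Re}\sigma(H)\ge\sqrt{k|\alpha|/16\pi}-C$ for all $k$ and $\alpha$.
2. Fix $k$ and an integer $m\geq0$. For large $|\alpha|$, the spectrum of $H$ in $\{\operatorname{Re}\lambda\le\sqrt{k|\alpha|/16\pi}+m+\frac12\}$ consists of exactly $m+1$ algebraically simple eigenvalues,
$$\tfrac12\sqrt{k^2+\tfrac{ik\alpha}{2\pi}}+n+O\big(e^{-c\sqrt{|\alpha|}}\big),\qquad n=0,\dots,m.$$

Negative modes follow by complex conjugation. Thus $\Sigma$ and $\Sigma'$ both satisfy the formula in the abstract, and
$$\Sigma(\alpha)=\tfrac14\sqrt{|\alpha|/\pi}+\tfrac14\sqrt{\pi/|\alpha|}+O(|\alpha|^{-3/2}).$$

By Theorem 1 we can fix $\alpha_0$ such that the following hold for $|\alpha|\ge\alpha_0$:

* $\Sigma'>\Sigma-\frac14$, so that $\Gamma=\Sigma$;
* $A_1$ has a simple eigenvalue $\lambda$ with $\operatorname{Re}\lambda=\Sigma$, whose eigenfunction we call $\Phi$;
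* all eigenvalues of $\bigoplus_{k\ne0}A_k$ other than the simple pair $\lambda,\bar\lambda$ have real part at least $\Sigma+\frac34$.

Call $\gamma$ an *allowed exponent* if $0<\gamma<\Gamma(\alpha)$, or if $|\alpha|\ge\alpha_0$ and $\gamma=\Sigma(\alpha)$. Put $\mathcal M_s=e^{(t-s)|D_z|/4}$. Suitable Leray solutions are defined in §3.1. They exist for all admissible data and include all global strong solutions.

**Theorem 2 (perturbations of any size).** Let $\alpha\in\mathbb R$, let $\gamma$ be allowed, and let $u$ be any suitable Leray solution with admissible data. There are $t_2$ and $C$ such that $u$ is smooth for $t\ge t_2$ and
$$\|\mathcal M_{t_2}\Omega(t)\|_{\mathbb Y}\le Ct^{-1/2},\qquad \|\mathcal M_{t_2}\Omega_{\ne}(t)\|_{\mathbb Y}\le Ct^{-\gamma}.$$
If $|\alpha|\ge\alpha_0$, there is $c_\infty\in\mathbb C$ such that
$$\big\|\mathcal M_{t_2}\big(\Omega_{\ne}(t)-\operatorname{Re}(c_\infty t^{-\lambda}\Phi)e_z\big)\big\|_{\mathbb Y}\le Ct^{-\Sigma(\alpha)-1/4}.$$

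**Theorem 3 (uniform bounds and optimality).** Let $\alpha\in\mathbb R$ and let $\gamma$ be allowed. There are $\varepsilon,C>0$, depending only on $\alpha$ and $\gamma$, with the following property. For admissible data at $t_1\ge1$ with $\delta=\|\Omega(t_1)\|_{\mathbb Y}\le\varepsilon$, the strong solution is global and, with $\tau=\log(t/t_1)$,
$$e^{\tau/2}\|\mathcal M_{t_1}\Omega\|_{\mathbb Y}+e^{\gamma\tau}\|\mathcal M_{t_1}\Omega_{\ne}\|_{\mathbb Y}\le C\delta. \tag{1}$$
If $|\alpha|\ge\alpha_0$ and $\gamma=\Sigma$, then
$$\big\|\mathcal M_{t_1}\big(\Omega_{\ne}-\operatorname{Re}(c_\infty e^{-\lambda\tau}\Phi)e_z\big)\big\|_{\mathbb Y}\le C\delta e^{-(\Sigma+1/4)\tau}. \tag{2}$$
Here $c_\infty$ equals a fixed nonzero bounded linear functional of the data, up to an error $O(\delta^2)$.

For every $\alpha$, the exponent $\frac12$ in (1) cannot be increased, and (1) fails for every $\gamma>\Gamma(\alpha)$.

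For $t_1=1$ and $t\ge16$, the Cauchy–Schwarz inequality shows that our norm dominates that of [LZZ]. Also $B_z(Y)^3\subset\mathbb Y$. Hence the best constant in their theorem is $\kappa=1/(4\sqrt\pi)$, and their logarithm can be removed.

The eigenvalues constructed in [LZZ] belong to modes concentrated in the vortex core. Their first eigenvalue for $k=1$ has real part asymptotic to $2\sqrt2\,\Sigma$. The slowest modes are instead concentrated at distance of order $|\alpha|^{1/4}$ from the axis.

We do not claim that large solutions are smooth before $t_2$, and we do not track the dependence of $\varepsilon$ and $C$ on $\alpha$.

**Borrowed ideas.** Complex scaling was applied to a model of this problem in [GGN], which also discusses the eigenvalue asymptotics of that model heuristically. It was applied to the Oseen operator in [LWZ, LZZ]. The trigonometric splitting in Lemma 5 comes from [LWZ]. The logarithmic energy estimate in §5 is an idea of [GM], also used in [V]. The final compactness argument follows [GW, GR].

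## 2. Proof of Theorem 1

The notation of this section is local. By conjugation we may assume $\alpha\geq0$. Put $\beta=k\alpha/8\pi$. Norms are those of $L^2((0,\infty),dr)$.

### 2.1 Reduction and complex scaling

Let $\mathcal K_k$ be the inverse of $-\partial_r^2+(k^2-\frac14)r^{-2}$. It is a nonnegative operator with kernel
$$K_k(r,r')=\frac{\sqrt{rr'}}{2k}\min\Big(\frac r{r'},\frac{r'}r\Big)^k.$$
With $Z=\zeta^2r^2/4$, define
$$H(\zeta)=\zeta^{-2}\Big(-\partial_r^2+\frac{k^2-\frac14}{r^2}\Big)+\frac{\zeta^2r^2}{16}-\frac12+i\beta\frac{1-e^{-Z}}Z+af(Z)+bM,$$
$$f(Z)=\frac{2Z^3}{(e^Z-1-Z)^2}+\frac{2Z^2-3Z}{e^Z-1-Z},\qquad M=-i\beta\zeta^2e^{-Z/2}\mathcal K_ke^{-Z/2}.$$
Its form domain is $\{u\in H^1_0(0,\infty):ru\in L^2\}$.

By [LWZ, §§3 and 4.1], recalled in [LZZ, §3], the operator $H$ is unitarily equivalent to $H(1)$, with
$$(a,b)=(0,0)\ \text{ for }B_k,\qquad (1,0)\ \text{ for }A_1,\qquad (0,1)\ \text{ for }A_k,\ k\ge2 .$$
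The first and third cases are conjugation by $r^{1/2}e^{r^2/8}$. The second also uses the wave operator of [LWZ].

If $|\operatorname{Im}Z|\le\operatorname{Re}Z=x$ and $x>0$, then $|1+Z|^2\le1+2x+2x^2<|e^Z|^2$. So $e^Z-1-Z$ does not vanish there. It has only finitely many zeros with $|\arg Z|\le\pi/3$. Hence $f(Z)-2/Z$ is holomorphic and bounded in a sector slightly larger than $|\arg Z|\le\pi/4$.

It follows that $H(\zeta)$ is a holomorphic family of type (B) with compact resolvent [K, Ch. VII], on an open sector containing $|\arg\zeta|\le\pi/8$. Multiplying $\zeta$ by a positive number is a unitary dilation. By analytic continuation, the eigenvalues and their algebraic multiplicities do not depend on $\zeta$.

From now on,
$$\zeta=e^{i\pi/8},\qquad s=\frac{r^2}{4\sqrt2},\qquad Z=(1+i)s,\qquad r_0=(64\beta)^{1/4},\qquad T_\beta=H(\zeta)-\zeta^2\sqrt\beta .$$
We shall use
$$\frac{r^2}{16}+\frac{4\beta}{r^2}-\sqrt\beta=\frac{(r^2-r_0^2)^2}{16r^2}\ge\frac{(r-r_0)^2}{16}. \tag{3}$$

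### 2.2 A sharp coercivity estimate

Set
$$p_1(s)=e^s-\cos s-\sin s,\qquad p_2(s)=3e^s-3-3s-s^2,\qquad J(s)=\frac{4\sin^2(s/2)}{s^2}.$$

**Lemma 4.** For all $s>0$, $0\le Jp_2<p_1$.

*Proof.* The power series of $p_2$ shows that $p_2>0$. Since $\cos s+\sin s\le1+s$, we have $p_2<3p_1$. This settles the case $s\ge4$, where $J\le\frac14$.

Let $0<s\le4$. The functions $1/J$, $p_1$ and $p_2$ have nonnegative Taylor coefficients, and
$$\frac1J\ge1+\frac{s^2}{12}+\frac{s^4}{240},\qquad \frac{p_1}{s^2}\ge1+\frac s3+\frac{s^4}{360}+\frac{s^5}{2520},$$
$$\frac{p_2}{s^2}\le\frac12+\frac s2+\frac{s^2}8+\frac{s^3}{40}+\frac{s^4}{240}+\frac{s^5}{840}.$$
In the last line the tail was bounded by a geometric series of ratio $s/8\le\frac12$. Multiply the first two bounds and discard the terms of degree greater than five. This gives
$$\frac{360}{s^2}\Big(\frac{p_1}J-p_2\Big)\ge180-60s-15s^2+s^3+s^4+\frac{s^5}5 .$$
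The right side equals
$$s\Big(s-\frac52\Big)^2\Big(\frac{s^2}5+2s+\frac{39}4\Big)+\frac{85}4s^2-\frac{1935}{16}s+180 .$$
This is at least $21s^2-121s+180$, which has negative discriminant. ∎

**Lemma 5.** There are absolute constants $c,C,\beta_0>0$ such that, for $\beta\ge\beta_0$ and $u$ in the form domain,
$$\operatorname{Re}\langle T_\beta u,u\rangle\ge c\big(\|u'\|^2+\|(r-r_0)u\|^2\big)-C\|u\|^2. \tag{4}$$

*Proof.* **Local terms.** We have $\operatorname{Re}f(Z)\ge-C$, and a direct computation gives
$$\operatorname{Re}\Big(i\frac{1-e^{-Z}}Z\Big)=\frac{e^{-s}p_1(s)}{2s}.$$

**The nonlocal term.** Let $k\ge2$. The self-adjoint part of $M$ has kernel
$$\beta K_k(r,r')e^{-(s+s')/2}\cos\Big(\frac\pi4+\frac s2+\frac{s'}2\Big)=\sqrt2\,\beta K_k(r,r')\big(h_1(r)h_1(r')-h(r)h(r')\big),$$
where $h_1=e^{-s/2}\cos(\frac\pi4+\frac s2)$ and $h=e^{-s/2}\sin\frac s2$. The term containing $h_1$ is nonnegative.

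For the other term we use the Schur test with $\psi=r^{5/2}se^{-s}$. For any smooth function $\Psi(s)$,
$$\Big(-\partial_r^2+\frac{15}{4r^2}\Big)\big(\sqrt2\,r^{5/2}s^{-2}\Psi\big)=-r^{5/2}\frac{d}{ds}\Big(\frac1s\frac{d\Psi}{ds}\Big).$$
Take $\Psi=e^{-s}p_2$. Then $d\Psi/ds=s(1+s)e^{-s}$, so the right side is $\psi$. The homogeneous equation has no nonzero bounded solution, and therefore $\mathcal K_2\psi/\psi=\sqrt2\,p_2/s^3$. Since $0\le K_k\le K_2$,
$$\operatorname{Re}\langle Mu,u\rangle\ge-\sqrt2\,\beta\int\frac{\mathcal K_2\psi}{\psi}h^2|u|^2=-\beta\int\frac{e^{-s}Jp_2}{2s}|u|^2 .$$

In all three cases we obtain $\sqrt2\operatorname{Re}\langle T_\beta u,u\rangle\ge q[u]-C\|u\|^2$, where
$$q[u]=\|u'\|^2+\int\Big(\frac{k^2-\frac14}{r^2}+\frac{r^2}{16}+\frac{4\beta W}{r^2}-\sqrt\beta\Big)|u|^2,\qquad W=e^{-s}(p_1-bJp_2).$$
By Lemma 4, $W>0$. Moreover,
$$4W/r^2\sim(1-\tfrac b2)r^2/8\quad(r\to0),\qquad W=1+O(r^{-4})\quad(r\to\infty).$$

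**Localization.** Fix $\eta>0$ such that $4W/r^2\ge0.9(1-\frac b2)r^2/8$ for $r\le2\eta$. Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, supported in $\{r\le2\eta\}$ and $\{r\ge\eta\}$ respectively. For $u_j=\chi_ju$,
$$q[u]\ge q[u_1]+q[u_2]-C\|u\|^2,\qquad \|u'\|^2\le\|u_1'\|^2+\|u_2'\|^2.$$

The lowest eigenvalue of $-\partial_r^2+(k^2-\frac14)r^{-2}+\varpi^2r^2$ is $2(k+1)\varpi$. For $\varpi^2=0.9(1-\frac b2)\beta/8$, it is at least $\frac43\sqrt\beta$, because $k\ge2$ when $b=1$. Applying this bound to nine tenths of the oscillator form gives
$$q[u_1]\ge0.1\|u_1'\|^2+0.2\sqrt\beta\,\|u_1\|^2 .$$
On the support of $u_1$ we have $(r-r_0)^2\le8\sqrt\beta$ for large $\beta$.

For $r\ge\eta$ we bound the potential of $q$ pointwise. Put $\epsilon^2=\frac14\inf_{r\ge\eta}W\in(0,\frac14]$.

* If $\eta\le r\le\epsilon r_0$, then $4\beta W/r^2-\sqrt\beta\ge\sqrt\beta\ge(r-r_0)^2/8$.
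* If $r\ge\epsilon r_0$, then $4\beta W/r^2\ge4\beta/r^2-C\beta r^{-6}\ge4\beta/r^2-C$, and (3) applies.

Adding the estimates for $u_1$ and $u_2$ proves (4). ∎

Since $\operatorname{Re}\zeta^2\sqrt\beta=\sqrt{k\alpha/16\pi}$, part 1 of Theorem 1 follows for $\beta\ge\beta_0$. For $\beta<\beta_0$ it follows from the accretivity of $A$ and $B$.

### 2.3 The limiting oscillator

Use the variable $y=r-r_0$ and extend functions by zero to $y\in\mathbb R$. Let
$$T=-\zeta^{-2}\partial_y^2+\tfrac14\zeta^2y^2-\tfrac12 .$$
By complex scaling, $T$ has the simple eigenvalues $0,1,2,\dots$ and no other spectrum. Its form domain $\mathcal B=\{u\in H^1(\mathbb R):yu\in L^2\}$ embeds compactly in $L^2(\mathbb R)$.

We have $i\zeta^{-2}=\zeta^2$. The identity in (3), together with the Gaussian decay of $e^{-Z}$, of $f(Z)$ and of the kernel of $M$, therefore gives
$$T_\beta^*\varphi\to T^*\varphi\ \text{ in }L^2\quad(\beta\to\infty),\qquad\text{for }\varphi\in C_c^\infty(\mathbb R). \tag{5}$$

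Fix $C_1$ large. Let $R=(T+C_1)^{-1}$, and let $R_\beta=(T_\beta+C_1)^{-1}\oplus0$ on $L^2(\mathbb R)$. Suppose that $\beta_j\to\infty$ and $g_j\rightharpoonup g$ in $L^2$. By (4), $R_{\beta_j}g_j$ is bounded in $\mathcal B$. By (5), its only possible limit point is $Rg$. Since $R$ is compact, $(R_{\beta_j}-R)g_j\to0$. This proves $\|R_\beta-R\|\to0$.

Hence, for each $n$ and large $\beta$, the disc $|\mu-n|\le\frac14$ contains exactly one eigenvalue $\mu_n$ of $T_\beta$. This eigenvalue is simple, and the resolvent is uniformly bounded on the boundary circle.

There are no other eigenvalues with $\operatorname{Re}\mu\le m+\frac12$. Indeed, suppose that $T_{\beta_j}u_j=\mu^{(j)}u_j$ with $\|u_j\|=1$, $\beta_j\to\infty$ and $\operatorname{Re}\mu^{(j)}\le m+\frac12$. By (4), a subsequence converges in $L^2$ to some nonzero $u\in\mathcal B$. Choose a test function $\varphi$ with $\langle u,\varphi\rangle\ne0$. By (5),
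$$\mu^{(j)}=\langle u_j,T_{\beta_j}^*\varphi\rangle/\langle u_j,\varphi\rangle$$
converges to some $\mu$, and $Tu=\mu u$. Thus $\mu\in\{0,\dots,m\}$.

### 2.4 Exponential accuracy

Let $\nu=\sqrt{k^2+4i\beta}$ and $\rho=\operatorname{Re}\nu\sim\sqrt{2\beta}$. Put
$$H^0=\zeta^{-2}\Big(-\partial_r^2+\frac{\nu^2-\frac14}{r^2}\Big)+\frac{\zeta^2r^2}{16}-\frac12,\qquad e_n=r^{\nu+1/2}e^{-Z/2}L_n^{(\nu)}(Z),$$
where $L_n^{(\nu)}$ is the Laguerre polynomial. Then $e_n$ lies in the form domain and $H^0e_n=(\frac\nu2+n)e_n$.

We have $H(\zeta)-H^0=-i\beta e^{-Z}/Z+af(Z)+bM$. The multiplication terms are bounded by $C\beta s^{-1}e^{-s/2}$. The kernel of $M$ is bounded by $\beta\sqrt{rr'}e^{-(s+s')/2}$. Hence
$$\|(H(\zeta)-H^0)e_n\|\le C\beta\|s^{-1}e^{-s/4}e_n\|.$$

Now $|e_n|^2dr=s^\rho e^{-s}|P(s)|^2ds$ for a polynomial $P$ of degree $n$. By equivalence of norms on such polynomials,
$$|P(s)|^2\le C_n(1+|s-\rho|)^{2n}\int_\rho^{\rho+1}|P|^2 .$$
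Also $s^\rho e^{-s}\ge\rho^\rho e^{-\rho-1}$ on $[\rho,\rho+1]$. Stirling's formula gives
$$\frac{\|s^{-1}e^{-s/4}e_n\|^2}{\|e_n\|^2}\le C_n\frac{e^\rho}{\rho^\rho}\int_0^\infty s^{\rho-2}(1+\rho+s)^{2n}e^{-3s/2}ds\le C_n\rho^{2n}\Big(\frac23\Big)^\rho .$$

Normalize $e_n$, and set $\mu^0=\frac\nu2+n-\zeta^2\sqrt\beta=n+o(1)$. We have shown that $g=(T_\beta-\mu^0)e_n$ satisfies $\|g\|=O(e^{-c\sqrt\beta})$.

Let $\Pi_n$ be the Riesz projection of $T_\beta$ at $\mu_n$. Integrate the identity
$$(\mu-T_\beta)^{-1}e_n=\frac{e_n+(\mu-T_\beta)^{-1}g}{\mu-\mu^0}$$
over $|\mu-n|=\frac14$. This gives $\Pi_ne_n=e_n+O(\|g\|)$. Since $(\mu_n-\mu^0)\Pi_ne_n=\Pi_ng$, we conclude that $|\mu_n-\mu^0|\le C\|g\|$. This proves Theorem 1. ∎

## 3. Preliminaries on the flow

### 3.1 Solutions and classical tools

A *strong solution* is one for which $v\in C_tH^1\cap L^2_tH^2$ locally in time.

A *Leray solution* is a distributional solution with $v\in C_w([t_1,\infty);L^2)\cap L^2_{\rm loc}([t_1,\infty);H^1)$ such that
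$$\|v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2\le\|v(s)\|_2^2-2\int_s^t\langle v\cdot\nabla U,v\rangle \tag{6}$$
for $s=t_1$ and for almost every $s>t_1$, and all $t\ge s$. It is *suitable* if $p\in L^{3/2}((t_1,T)\times\mathbb D)$ for all $T$ and $(u,p)$ satisfies the local energy inequality of [CKN]. Note that $u\in L^3((t_1,T)\times\mathbb D)$, because $U\in L^\infty_t L^3$.

Since $U$ and its derivatives are bounded for $t\ge1$, the classical theory [Le, CKN] applies to $v$ with the usual proofs. Leray's regularization produces a suitable solution. Data in $H^1$ give a unique strong solution, which is smooth after the initial time and continues as long as $\|v\|_{H^1}$ stays bounded. Weak–strong uniqueness holds from any time $s$ for which (6) holds.

We also use three published results.

**(R) $\varepsilon$-regularity** ([CKN]; [ESS, Lemma 2.2]). There is $\varepsilon_0>0$ with the following property. If a suitable solution satisfies $r^{-2}\iint_{Q_r}(|u|^3+|p|^{3/2})<\varepsilon_0$ on a parabolic cylinder $Q_r$, then $|\nabla^ju|\le C_jr^{-1-j}$ on $Q_{r/2}$ for all $j\geq0$.

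**(N) Nash's estimate** (see [CL]). For a bounded smooth divergence-free field $b$ on $\mathbb R^2$, the propagator of $\partial_t+b\cdot\nabla-\Delta$ has $L^p\to L^q$ norm at most $C(t-s)^{1/q-1/p}$ for $1\le p\le q\le\infty$. The constant does not depend on $b$.

**(U) Uniqueness** [GW, Proposition 1.3]. Suppose that a solution of the planar vorticity equation lies in $C((0,T);L^1\cap L^\infty)$, is bounded in $L^1$, and converges weakly to $\alpha\delta_0$ as $t\to0$. Then it is the Oseen vortex.

### 3.2 Weighted estimates

Conjugation by $e^{|\xi|^2/8}$ turns $-L$ into the harmonic oscillator $-\Delta+\frac{|\xi|^2}{16}-\frac12$. Its eigenvalues are $0,\frac12,1,\dots$. The first two eigenspaces of $-L$ are spanned by $G$ and by $\partial_1G,\partial_2G$, and they lie in $\ker\Lambda$. Both $\Lambda$ and $v^G\cdot\nabla$ are skew-symmetric in $Y$; see [GW, LWZ].

Let $Y^m=D((1-L)^{m/2})$, and let $Y^{-1}$ be the dual of $Y^1$. We use the following standard facts:

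* $\|f\|_{Y^1}=\|\nabla f\|_Y$, and the embedding $Y^1\subset Y$ is compact;
* $\partial_j$ and $\xi_j$ map $Y^m$ to $Y^{m-1}$;
* $\|f\|_\infty\le C\|f\|_{Y^2}$ and $\|V_f\|_\infty\le C\|f\|_{Y^1}$;
* if $f\in L^2$ and $\nabla f\in Y$, then $f\in Y^1$, by the weighted Hardy inequality along rays.

In physical variables, put $\|f\|_t^2=\int_{\mathbb D}e^{|x|^2/4t}|f|^2$. Then $\|\Omega\|_{\mathbb Y}^2=t\|\omega-\operatorname{curl}U\|_t^2$.

**Lemma 6.** Let $f\in C_tL^2\cap L^2_tH^1$ solve $\partial_tf-\Delta f=\operatorname{curl}Q+g$, with $Q,g\in L^2_tL^2$. Then
$$\frac d{dt}\|f\|_t^2+\|\nabla f\|_t^2\le2\|Q\|_t^2+2\langle g,f\rangle_t \tag{7}$$
holds with the weight replaced by $e^\phi$, where $\phi=\min(|x|^2/4t,n)$. It holds for the full weight if the initial weighted norm is finite and $\|Q\|_t,\|g\|_t$ are square integrable in time.

*Proof.* Write $\operatorname{curl}Q=\operatorname{div}\mathsf Q$ with $|\mathsf Q|^2=2|Q|^2$, and put $S=\nabla f+f\otimes\nabla\phi$. Since $\partial_t\phi=-|\nabla\phi|^2$, we have, in the norm with weight $e^\phi$,
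$$\frac d{dt}\|f\|^2=-\|\nabla f\|^2-\|S\|^2-2\langle\mathsf Q,S\rangle+2\langle g,f\rangle .$$
This gives the truncated inequality. Gronwall's lemma and monotone convergence give the rest. ∎

The vorticity satisfies $\partial_t\omega-\Delta\omega=\operatorname{curl}(u\times\omega)$, and strong solutions have $u\in L^2_tL^\infty$. By the truncated inequality and Gronwall's lemma, strong solutions preserve finiteness of $\|\omega\|_t$, and $\|\nabla\omega\|_t$ is locally square integrable. The equation and the Lions–Magenes lemma then give $\Omega\in C_t\mathbb Y$.

**Lemma 7.** A Leray solution with admissible data is admissible at every time $t$ at which $\|\omega(t)\|_t<\infty$.

*Proof.* Let $\chi$ be a cutoff equal to $1$ near the origin. Let $\varphi$ be $\chi(x/R)$ or $x_j\chi(x/R)$, and test the equation with $(\nabla^\perp\varphi,0)$. The change in $\int\omega^z\varphi$ is at most
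$$C\int_{t_1}^t\!\!\int_{\mathbb D}\big(|u||\nabla^3\varphi|+|u|^2|\nabla^2\varphi|\big).$$
The integrand is supported where $|x|\simeq R$, and $\int_{|x|\simeq R}|u|^2$ is bounded uniformly in $R$. So the change is $O(1/R)$. Let $R\to\infty$. ∎

### 3.3 The averaged equations

Write $\bar f$ for the average in $z$, and $\tilde f=f-\bar f$. Poincaré's inequality in $z$ gives $\|\tilde f\|\le\|\partial_z\tilde f\|$, with or without the weight. The Biot–Savart law gives $\|\tilde u\|_{H^{s+1}}\le C\|\tilde\omega\|_{H^s}$.

Let $N=\overline{\tilde u\times\tilde\omega}$, and let $\bar u^h$ be the horizontal part of $\bar u$. Averaging the equation gives
$$(\partial_t+\bar u^h\cdot\nabla-\Delta)\bar\omega^z=\partial_1N^2-\partial_2N^1,\qquad(\partial_t+\bar u^h\cdot\nabla-\Delta)\bar u^z=N^z . \tag{8}$$
As functions of $\tau=\log(t/t_1)$ and $\xi$, put
$$w=\bar\Omega^z,\qquad\vartheta=t^{1/2}\bar u^z,\qquad F=t^{3/2}N .$$
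Then $\bar\Omega=(\partial_2\vartheta,-\partial_1\vartheta,w)$, so $\|\bar\Omega\|_Y^2=\|w\|_Y^2+\|\vartheta\|_{Y^1}^2$. The same identity holds for the non-axisymmetric parts. Equations (8) become
$$\partial_\tau w+Aw=-V_w\cdot\nabla w+\partial_1F^2-\partial_2F^1, \tag{9}$$
$$\partial_\tau\vartheta+(B+\tfrac12)\vartheta=-V_w\cdot\nabla\vartheta+F^z, \tag{10}$$
with
$$\|F\|_Y\le t\,\|\tilde u\|_\infty\|\tilde\omega\|_t . \tag{11}$$

## 4. Proof of Theorem 3

### 4.1 Linear and bilinear estimates

On a finite interval $[0,T]$, and for $m\in\{0,1\}$, define
$$\|f\|_{X^m_\gamma}=\sup_I\big(\|e^{\gamma\tau}f\|_{L^\infty(I;Y^m)}+\|e^{\gamma\tau}f\|_{L^2(I;Y^{m+1})}\big),\qquad\|g\|_{Z^m_\gamma}=\sup_I\|e^{\gamma\tau}g\|_{L^2(I;Y^{m-1})}.$$
The suprema are over subintervals of length at most one. No constant below depends on $T$.

Since $V_f\cdot\nabla h=\operatorname{div}(V_fh)$, we have $\|V_f\cdot\nabla h\|_{Y^{m-1}}\le C\|f\|_{Y^1}\|h\|_{Y^m}$. Thus
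$$\|V_f\cdot\nabla h\|_{Z^m_{\gamma_1+\gamma_2}}\le C\|f\|_{X^0_{\gamma_1}}\|h\|_{X^m_{\gamma_2}}. \tag{12}$$

**Lemma 8.** Let $\mathcal A$ be $A$ or $B+\frac12$. Let $P$ be a projection that commutes with $\mathcal A$, is bounded on $Y^{-1},\dots,Y^2$, and satisfies $\|e^{-\tau\mathcal A}P\|_{Y\to Y}\le Ce^{-\gamma\tau}$. If $\partial_\tau f+\mathcal Af=g$ and $\gamma'>\gamma$, then
$$\|Pf\|_{X^m_\gamma}\le C\big(\|f(0)\|_{Y^m}+\|Pg\|_{Z^m_{\gamma'}}\big).$$

*Proof.* We may assume $f=Pf$ and $g=Pg$. The operator $\mathcal A+L$ maps $Y^m$ to $Y^{m-1}$. So the energy estimate on $I_n=[n,n+1]\cap[0,T]$ gives
$$\|f\|_{L^\infty(I_n;Y^m)}+\|f\|_{L^2(I_n;Y^{m+1})}\le C\big(\|f(n)\|_{Y^m}+\|g\|_{L^2(I_n;Y^{m-1})}\big).$$
The same estimate with zero initial value shows that $f(n+1)=e^{-\mathcal A}f(n)+r_n$, with $r_n=Pr_n$ and $\|r_n\|_{Y^m}\le Ce^{-\gamma'n}\|g\|_{Z^m_{\gamma'}}$. Since $e^{-\mathcal A}$ maps $Y$ to $Y^1$, we have $\|e^{-n\mathcal A}P\|_{Y^m\to Y^m}\le Ce^{-\gamma n}$. Iterate and sum the geometric series. ∎

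The semigroups are analytic, so their decay is determined by the spectrum. Let $P_1$ be the orthogonal projection onto $\{G,\partial_1G,\partial_2G\}^\perp$, and let $P_{\ne}$ remove the angular mean. The lemma applies in these cases:

* $(A,P_1)$ with exponent $1$, and $(B+\frac12,\mathrm{Id})$ with exponent $\frac12$, by skew-symmetry;
* $(A,P_{\ne}P_1)$ with any allowed exponent, including the endpoint because $\lambda,\bar\lambda$ are simple;
* $(B+\frac12,P_{\ne})$ with any exponent below $\Sigma'+\frac12$.

### 4.2 Global existence

Let $\mathcal M=\exp\big(\frac14(t-t_1)\min(|D_z|,n)\big)$. All bounds will be uniform in $n$. For the strong solution, put
$$E=\|\mathcal M\tilde\omega\|_t^2,\qquad D=\|\nabla\mathcal M\tilde\omega\|_t^2\ge E .$$
The field $\tilde\omega$ solves $\partial_t\tilde\omega-\Delta\tilde\omega=\operatorname{curl}Q$, with
$$Q=\bar u\times\tilde\omega+\tilde u\times\operatorname{curl}U+\big(\tilde u\times(\omega-\operatorname{curl}U)\big)^{\sim}.$$
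After applying $\mathcal M$, the first two terms have weighted norms at most $\|\bar u\|_\infty E^{1/2}$ and $C|\alpha|t^{-1}E^{1/2}$.

For the third term, the Cauchy–Schwarz inequality in the horizontal frequency gives $\|u_j\|_{L^\infty(\mathbb R^2)}\le C|j|^{-1}\|(\nabla\omega)_j\|_2$ for each Fourier mode $j\ne0$ in $z$. Hence
$$\sum_j\|(\mathcal M\tilde u)_j\|_\infty\le CD^{1/2}. \tag{13}$$
The function $\min(|j|,n)$ is subadditive. Young's inequality in $j$ therefore bounds the third term by $CD^{1/2}(E+\|\bar\Omega\|_Y^2)^{1/2}$.

The time derivative of $\mathcal M$ contributes at most $D/2$ to the right side of (7). Thus
$$E'+\tfrac12D\le C_0\big(\alpha^2t^{-1}+\|\bar v\|_\infty^2\big)E+C_0\big(E+\|\bar\Omega\|_Y^2\big)D .$$

Consider a compact time interval, starting at $t_1$, on which
$$E+\|\bar\Omega\|_Y^2+\int_{t_1}^t\|\bar v\|_\infty^2\le\frac1{4C_0}. \tag{14}$$
Since $C_0\alpha^2/t\le\frac1{16}+C\alpha^4/t^2$, we have on this interval
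$$E'+\tfrac1{16}E+\tfrac18D\le C\big(\alpha^4t^{-2}+\|\bar v\|_\infty^2\big)E .$$
Gronwall's lemma gives
$$e^{(t-t_1)/16}E(t)+\int_{t_1}^tD\le C\delta^2/t_1 .$$
Now $t-t_1\ge e^\tau-1$. Also, (11) and (13) give $\|F\|_Y^2\,d\tau\le CtED\,dt$. Consequently, for every $K>0$,
$$\|\mathcal M\tilde\Omega\|_{\mathbb Y}\le C_K\delta e^{-K\tau},\qquad\|e^{K\tau}F\|_{L^2_\tau Y}\le C_K\delta^2. \tag{15}$$

By Lemma 7, $w=P_1w$. Apply Lemma 8 and (12) to (9) and (10):
$$\|w\|_{X^0_1}\le C\delta+C\|w\|^2_{X^0_1},\qquad\|\vartheta\|_{X^1_{1/2}}\le C\delta+C\|w\|_{X^0_1}\|\vartheta\|_{X^1_{1/2}} .$$
These norms are finite and continuous in $T$. For small $\delta$ we conclude that
$$\|w\|_{X^0_1}+\|\vartheta\|_{X^1_{1/2}}\le C\delta. \tag{16}$$

Finally, $\|\bar v\|_\infty^2\,dt\le C(\|w\|_{Y^1}^2+\|\vartheta\|_{Y^2}^2)\,d\tau$. So the left side of (14) is at most $C\delta^2$. By continuity, (14) holds throughout the lifespan if $\delta$ is small. The norm $\|\Omega\|_{\mathbb Y}$ controls $\|v\|_{H^1}$ on bounded time intervals, so the solution is global.

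Letting $n\to\infty$ gives (15) with $\mathcal M=\mathcal M_{t_1}$. This proves the first bound in (1).

### 4.3 The non-axisymmetric part

Write $f_0=f-f_{\ne}$. Since $V_{w_0}\cdot\nabla f_0=0$,
$$P_{\ne}(V_w\cdot\nabla f)=P_{\ne}\big(V_w\cdot\nabla f_{\ne}+V_{w_{\ne}}\cdot\nabla f_0\big). \tag{17}$$
Let $g$ be the right side of (9). By (12) and (15)–(17),
$$\|g_{\ne}\|_{Z^0_{\gamma+1}}\le C\delta\|w_{\ne}\|_{X^0_\gamma}+C\delta^2.$$
Apply Lemma 8 on finite intervals and absorb the first term. This gives
$$\|w_{\ne}\|_{X^0_\gamma}\le C\delta,\qquad\|g_{\ne}\|_{Z^0_{\gamma+1}}\le C\delta^2. \tag{18}$$

Put $\gamma_1=\gamma$ if $\gamma<\Gamma$, and $\gamma_1=\Sigma+\frac14$ in the endpoint case. In both cases $\gamma_1<\Sigma'+\frac12$ and $\gamma_1+\frac14\le\gamma+\frac12$. By (17), the non-axisymmetric part of the right side of (10) has $Z^1_{\gamma_1+1/4}$ norm at most $C\delta\|\vartheta_{\ne}\|_{X^1_{\gamma_1}}+C\delta^2$. Hence
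$$\|\vartheta_{\ne}\|_{X^1_{\gamma_1}}\le C\delta. \tag{19}$$
Estimates (15), (18) and (19) complete the proof of (1).

### 4.4 The profile and optimality

Let $|\alpha|\ge\alpha_0$ and $\gamma=\Sigma$. Let $\Phi^*$ satisfy $A_1^*\Phi^*=\bar\lambda\Phi^*$ and $\langle\Phi,\Phi^*\rangle_Y=2$. Put $\ell(f)=\langle f,\Phi^*\rangle_Y$. On real functions, the Riesz projection for $\{\lambda,\bar\lambda\}$ is $\Pi f=\operatorname{Re}(\ell(f)\Phi)$.

The spectral gap, Lemma 8 and (18) give $\|(1-\Pi)w_{\ne}\|_{X^0_{\Sigma+1/2}}\le C\delta$. Moreover,
$$\frac d{d\tau}\big(e^{\lambda\tau}\ell(w)\big)=e^{\lambda\tau}\ell(g_{\ne}), \tag{20}$$
and $\ell$ is bounded on $Y^{-1}$. By (18),
$$e^{\lambda\tau}\ell(w)=c_\infty+O(\delta^2e^{-\tau}),\qquad c_\infty=\ell(w(0))+O(\delta^2).$$
Together with (15) and (19), this proves (2). In particular, $c_\infty\ne0$ for the data $w(0)=\epsilon\operatorname{Re}\Phi^*$, $\vartheta(0)=0$, $\tilde\Omega(0)=0$, when $\epsilon>0$ is small.

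Now let $\alpha$ be arbitrary. The exact solution $u=U+\epsilon t^{-1}G(\xi)e_z$ has $\|\Omega\|_{\mathbb Y}$ proportional to $t^{-1/2}$. So the exponent $\frac12$ is optimal. For $\Gamma$ there are two cases.

* Suppose $\Gamma=\Sigma'+\frac12$. Let $B_k\varphi=\mu\varphi$ with $k\neq0$ and $\operatorname{Re}\mu=\Sigma'$. Then $w=0$, $\tilde\Omega=0$, $\vartheta=\epsilon\operatorname{Re}(e^{-(\mu+1/2)\tau}\varphi)$ is an exact solution, and it decays exactly like $e^{-\Gamma\tau}$.
* Suppose $\Gamma=\Sigma$. Let $\lambda$ be any eigenvalue of some $A_k$, $k\ne0$, with real part $\Sigma$, and let $\Phi^*$ be an adjoint eigenfunction. Use (18) with $\gamma>\Sigma-1$, together with (20). For the same data as above, $e^{\lambda\tau}\ell(w)$ has a nonzero limit.

In both cases (1) fails for exponents greater than $\Gamma$. ∎

## 5. Proof of Theorem 2

We show that $u$ is eventually strong and that
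$$\liminf_{t\to\infty}\|\Omega(t)\|_{\mathbb Y}=0. \tag{21}$$
Theorem 2 then follows from Lemma 7 and from Theorem 3, applied at a time $t_2$ with $\|\Omega(t_2)\|_{\mathbb Y}\le\varepsilon$. Except in Step 2, constants may depend on the solution.

### Step 1. A logarithmic energy bound

For $T\ge2t_1$, let $U_T(t)=U(t+T)$ and $d=U-U_T$. The field $d$ is axisymmetric and azimuthal, and it solves the heat equation. With $r=|x|$, it satisfies $|d|\le C\min(r,r^{-1})e^{-r^2/8T}$ on $[t_1,T]$. Hence $\|d\|_2^2\le C\log T$ on that interval.

Both $\langle U\cdot\nabla v,d\rangle$ and $\langle v\cdot\nabla U,d\rangle$ have the form $\int h(r)v^r$. They vanish because $\operatorname{div}v=0$. Testing the equation for $v$ with $d$ therefore gives
$$\frac d{dt}\langle v,d\rangle=-2\langle\nabla v,\nabla d\rangle+\langle v\cdot\nabla d,v\rangle .$$
Combine this with (6) and the energy identity for $d$. For $v_T=v+d=u-U_T$ we obtain
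$$\|v_T(t)\|_2^2+2\int_{t_1}^t\|\nabla v_T\|_2^2\le\|v_T(t_1)\|_2^2-2\int_{t_1}^t\langle v\cdot\nabla U_T,v\rangle .$$
We have $\|\nabla U_T\|_\infty+\|\nabla U_T\|_2^2\le C/T$ and $\|v\|_2^2\le2\|v_T\|_2^2+C\log T$. Gronwall's lemma on $[t_1,T]$ yields
$$\sup_{[t_1,T]}\|u^z\|_2^2+\int_{t_1}^T\|\omega\|_2^2\le C\log T,$$
with $C$ independent of $T$. So there is a time $t_0\in[T/2,T]$, from which (6) holds, such that $v(t_0)\in H^1$ and
$$\|\omega(t_0)\|_2^2\big(1+\|u^z(t_0)\|_2^2\big)\le C\,T^{-1}\log^2T . \tag{22}$$

### Step 2. Eventual regularity

After $t_0$, $u$ coincides with the strong solution as long as the latter exists. Let $y_0=\|\omega(t_0)\|_2^2$. Work on an interval on which $\|\omega\|_2=\|\nabla u\|_2\le\eta$, where $\eta\le1$ is a small absolute constant.

By the Sobolev and Poincaré inequalities,
$$\tfrac12\tfrac d{dt}\|\tilde\omega\|_2^2+\|\nabla\tilde\omega\|_2^2\le\|\nabla\bar u\|_2\|\tilde\omega\|_4^2+\|\tilde u\|_\infty\|\omega\|_2\|\nabla\tilde\omega\|_2\le C\eta\|\nabla\tilde\omega\|_2^2 .$$
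For small $\eta$ this gives
$$\|\tilde\omega(t)\|_2^2\le y_0e^{-(t-t_0)},\qquad\int_{t_0}^t\|\nabla\tilde\omega\|_2^2\le y_0 . \tag{23}$$

We have $\|N\|_2^2+\|\tilde u\|_4^4\le C\|\nabla\tilde\omega\|_2^2$ and $N^z=-\operatorname{div}\overline{\tilde u^h\tilde u^z}$. Energy estimates for (8), with Ladyzhenskaya's inequality in the last line, give
$$\tfrac d{dt}\|\bar\omega^z\|_2^2\le C\|\nabla\tilde\omega\|_2^2,$$
$$\tfrac d{dt}\|\bar u^z\|_2^2+\|\nabla\bar u^z\|_2^2\le C\|\nabla\tilde\omega\|_2^2,$$
$$\tfrac d{dt}\|\nabla\bar u^z\|_2^2\le C\|\bar\omega^z\|_2^2\|\nabla\bar u^z\|_2^2+C\|\nabla\tilde\omega\|_2^2 .$$
Integrating these in order, we find
$$\|\omega(t)\|_2^2=\|\tilde\omega\|_2^2+\|\bar\omega^z\|_2^2+\|\nabla\bar u^z\|_2^2\le Cy_0\big(1+\|u^z(t_0)\|_2^2\big).$$
By (22), we can fix $T$ so large that the right side is less than $\eta^2/2$. Then $\|\omega\|_2\le\eta$ persists. Since (6) bounds $\|v\|_2$ locally in time, $u$ is strong on $[t_0,\infty)$.

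### Step 3. Gaussian decay survives the possible singular times

The solution is strong on some interval $[t_1,t_1+2h]$, with $t_1+h<t_0$. So its weighted norm is finite at time $t_1+h$.

The function $|u|^3+|p|^{3/2}$ is integrable on $(t_1,t_0+1)\times\mathbb D$. By (R), there is $R$ such that $u$, $\omega$ and $\nabla\omega$ are bounded on $[t_1+h,t_0]\times\{|x|\ge R\}$.

Let $\chi(x)$ be smooth, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge R+1$. On this time interval, $f=\chi\omega$ solves
$$\partial_tf-\Delta f=\operatorname{curl}(u\times f)+g,$$
where $g$ is bounded and supported in $R\le|x|\le R+1$. Both $f$ and $u\times f$ lie in $L^2_tL^2$. Uniqueness for the heat equation therefore gives $f\in C_tL^2\cap L^2_tH^1$.

Since $u$ is bounded on the support of $f$, the truncated form of (7) and Gronwall's lemma give $\|f(t_0)\|_{t_0}<\infty$. Also $\omega(t_0)\in L^2$. Hence $\|\omega(t)\|_t<\infty$ at $t=t_0$, and then for all $t\ge t_0$. In particular, $\bar\omega^z(t)$ and $\bar u^z(t)$ are integrable.

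### Step 4. Unweighted decay

For $t>t_0$,
$$\tfrac12\tfrac d{dt}\|\nabla\omega\|_2^2+\|\Delta\omega\|_2^2\le C\|\nabla u\|_2\big(\|\nabla\omega\|_4^2+\|\omega\|_\infty\|\Delta\omega\|_2\big)\le C\eta\big(\|\Delta\omega\|_2^2+\eta^2\big),$$
with an absolute constant $C$. Also $\|\nabla\omega\|_2^2\le\|\Delta\omega\|_2^2+\eta^2$. If $\eta$ was chosen small enough, $\|\nabla\omega\|_2$ is thus bounded for $t\ge t_0+1$.

Interpolation with (23) gives $\|\tilde\omega\|_{H^{3/4}}\le Ce^{-t/8}$. The embeddings $H^{3/4}\subset L^4$ and $H^{7/4}\subset L^\infty$ then give
$$\|\tilde u\|_\infty+\|N\|_{L^1\cap L^2}+\|\nabla N\|_{L^1\cap L^2}\le Ce^{-t/8}. \tag{24}$$
Apply Duhamel's formula and (N) to (8). For $t\ge t_0+2$,
$$\|\bar\omega^z\|_p+\|\bar u^z\|_p\le Ct^{-1+1/p},\qquad1\le p\le\infty . \tag{25}$$
Since $\|\bar u^h\|_\infty^2\le C\|\bar\omega^z\|_1\|\bar\omega^z\|_\infty$, it follows that $\|u\|_\infty\le Ct^{-1/2}$.

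### Step 5. Weighted bounds

By (7), $\frac d{dt}\|\omega\|_t^2\le Ct^{-1}\|\omega\|_t^2$. So $\|\omega\|_t$ grows at most polynomially. Applying (7) to $\tilde\omega$ gives
$$\tfrac d{dt}\|\tilde\omega\|_t^2+\|\tilde\omega\|_t^2\le4\|\bar u\|_\infty^2\|\tilde\omega\|_t^2+4\|\tilde u\|_\infty^2\|\omega\|_t^2 .$$
By (24) and the decay of $\|\bar u\|_\infty$, the norm $\|\tilde\omega\|_t$ decays exponentially. With (11), this shows
$$\|\tilde\Omega\|_{\mathbb Y}+\|F\|_Y\to0. \tag{26}$$

Let $W=\alpha G+w$. Equations (9) and (10) read
$$\partial_\tau W+V_W\cdot\nabla W=LW+\partial_1F^2-\partial_2F^1,\qquad\partial_\tau\vartheta+V_W\cdot\nabla\vartheta=(L-\tfrac12)\vartheta+F^z .$$
By (25), $\|W\|_{L^1\cap L^\infty}$ and $\|V_W\|_\infty$ are bounded, and $\|\vartheta\|_2\to0$.

Since $\|\xi f\|_Y\le C\|f\|_{Y^1}$, we have $\|f\|_Y^2\le\epsilon\|f\|_{Y^1}^2+C_\epsilon\|f\|_2^2$ for every $\epsilon>0$. For $f=W$ and $f=\vartheta$, the energy estimate in $Y$ therefore gives
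$$\tfrac d{d\tau}\|f\|_Y^2+\|f\|_{Y^1}^2\le C\|f\|_2^2+C\|F\|_Y^2 .$$
Consequently, for large $\tau$,
$$\|W(\tau)\|_Y^2+\int_\tau^{\tau+1}\|W\|_{Y^1}^2\le C,\qquad\text{and}\qquad\int_\tau^{\tau+1}\|\vartheta\|_{Y^1}^2\to0 . \tag{27}$$

### Step 6. Identification of the limit

By (27), the equation for $W$ and the Aubin–Lions lemma, there are $\tau_n\to\infty$ such that $W(\cdot+\tau_n)\to W_\infty$ in $L^2_{\rm loc}(\mathbb R;Y)$. The nonlinear term passes to the limit, because $\|V_fh\|_{L^1}\le C\|f\|_Y\|h\|_Y$.

The limit lies in $C(\mathbb R;Y)$, is bounded in $Y\cap L^\infty$, and has integral $\alpha$. By (26), it solves the unforced equation for all $\tau\in\mathbb R$.

Thus $t^{-1}W_\infty(\log t,x/\sqrt t)$ solves the planar vorticity equation on $(0,\infty)$. It is continuous with values in $L^1\cap L^\infty$ by parabolic regularity. Because $W_\infty$ is bounded in $Y$, this solution is bounded in $L^1$ and converges weakly to $\alpha\delta_0$ as $t\to0$. By (U), $W_\infty=\alpha G$.

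Together with (26) and (27), this gives $\int_{\tau_n}^{\tau_n+1}\|\Omega\|_{\mathbb Y}^2\,d\tau\to0$. This proves (21), and hence Theorem 2. ∎
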